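\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
{\theoremstyle{definition}\newtheorem{definition}[theorem]{Definition}}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\veps}{\varepsilon}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Epar}{E_{\mathrm{par}}}
\newcommand{\Ehyp}{E_{\mathrm{hyp}}}

\begin{document}
\title[Disjoint frequent hypercyclicity via periodic points]
{Disjoint frequent hypercyclicity on the Hardy space via periodic points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Bayart's characterization of the pairs of linear fractional composition operators which are disjointly frequently hypercyclic on $H^2(\DD)$. A single construction covers all such pairs: bounded periodic points are glued together with polynomials in slowly oscillating bounded functions.
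\end{abstract}
\maketitle

\section{Introduction}

Frequent hypercyclicity, due to Bayart and Grivaux \cite{BG06}, asks that an orbit spend a positive proportion of time in every open set. Disjoint hypercyclicity, due to Bernal-Gonz\'alez \cite{Be07} and to B\`es and Peris \cite{BP07}, asks that the orbits of one vector under several operators approach unrelated targets at the same moment. The two requirements were combined in \cite{MMP22,MP21}.

\begin{definition}
Two operators $T_1,T_2$ on a Banach space $X$ are {\bf disjointly frequently hypercyclic} if some $x\in X$ has the following property: the set $\{n\in\NN:\ (T_1^nx,T_2^nx)\in U\}$ has positive lower density whenever $U\subset X\times X$ is open and nonempty.
\end{definition}

We are concerned with the operators $C_\varphi f=f\circ\varphi$ on the Hardy space $H^2(\DD)$, where $\varphi$ is a linear fractional self-map of the unit disc. If $\varphi$ fixes no point of $\DD$, it has an attractive fixed point $\alpha$ on the unit circle $\TT$. It is then called \emph{parabolic} if $\varphi'(\alpha)=1$ and \emph{hyperbolic} if $\varphi'(\alpha)<1$. Hypercyclicity of $C_\varphi$ was characterized by Bourdon and Shapiro \cite{BS97}, and disjoint hypercyclicity by B\`es, Martin and Peris \cite{BMP11}. The frequent version is the main theorem of Bayart's paper \cite[Theorem 1.2]{Ba23}.

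\begin{theorem}[Bayart]\label{thm:main}
Let $\varphi_1$ and $\varphi_2$ be distinct linear fractional self-maps of $\DD$. The operators $C_{\varphi_1}$ and $C_{\varphi_2}$ are disjointly frequently hypercyclic on $H^2(\DD)$ exactly when the next two conditions hold.
\begin{enumerate}[(a)]
\item Each of the two maps is hyperbolic or is a parabolic automorphism.
\item Their attractive fixed points differ, or they are the same point $\alpha$ and we are in one of these situations:
\begin{enumerate}[(i)]
\item both maps are hyperbolic and $\varphi_1'(\alpha)\neq\varphi_2'(\alpha)$;
\item both maps are parabolic;
\item one map is parabolic and the other is a hyperbolic nonautomorphism.
\end{enumerate}
\end{enumerate}
\end{theorem}

The difficult half is sufficiency. In \cite{Ba23} it is derived from a criterion which rests on \cite{MMP22} and requires several series to converge unconditionally, uniformly in a parameter. The verification takes ten auxiliary lemmas (geometry of the iterates, dense sets built from infinite products, integral estimates) and a separate argument for each of six configurations.\footnote{Numbers refer to the arXiv version of \cite{Ba23} of November 2022. There, case (iii) is obtained in Section 4.11 by applying Lemma 4.6 with $\gamma$ equal to the attractive fixed point, a value which that lemma excludes. The proof below does not depend on this step.} We know of no other proof. Later work includes an eigenvector criterion for disjoint frequent hypercyclicity \cite{BGMM}, and results on disjoint universality \cite{MPS26} and on frequent universality \cite{Wa26} in the unit ball of $H^\infty$.

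Our aim is to prove Theorem \ref{thm:main} without any of these estimates. A periodic point of $C_\varphi$ already returns to itself along a set of positive density, so the only problem is to assemble countably many periodic points of two operators into one function. We do this by multiplication. For each symbol $\varphi$ we write down a bounded function $\chi$ such that $\chi\circ\varphi^n$ is asymptotically the \emph{constant} $e^{i\theta\sqrt n}$. Thus $\chi$ acts as a slow clock. By Runge's theorem, polynomials in the clocks of $\varphi_1$ and $\varphi_2$ can switch a periodic point on for one operator during one set of times, and off elsewhere. The type of the symbols matters only when we choose the clocks and check that the first one distinguishes $\varphi_1$ from $\varphi_2$.

Several ingredients have precedents. Periodic points were used to build frequently hypercyclic vectors by Grivaux, Matheron and Menet \cite[Theorem 5.31]{GMM21}, and their density for $C_\varphi$ goes back to Hosokawa \cite{Ho03} and Taniguchi \cite{Ta04}. Restricting the times to long blocks, so that the two orbits do not interfere, is an idea from \cite{Ba23}. Slowly oscillating bounded functions are familiar from the theory of vanishing mean oscillation \cite{Sa75}, and powers of a peak function are a standard localizing device. For necessity we claim no novelty: we reproduce, with attribution, short forms of the known arguments. The other results of \cite{Ba23}, on shifts and on $H(\DD)$, are not considered here.

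Section \ref{sec:criterion} contains the gluing construction, stated as a criterion. Section \ref{sec:lfm} deduces Theorem \ref{thm:main}.

\medskip

\noindent{\bf Notation.} Self-maps are holomorphic, and $\varphi^n$ is the $n$-th iterate of $\varphi$. Recall that $C_\varphi$ is bounded on $H^2=H^2(\DD)$ by Littlewood's theorem. The norm of $H^2$ is $\|\cdot\|$, so that $\|fg\|\leq\|f\|_\infty\|g\|$. Given $h\in H^\infty$ and a bounded sequence of complex numbers $(c_n)$, we write
$$h\circ\varphi^n\simeq c_n\quad\text{if}\quad\|h\circ\varphi^n-c_n\|\to0 .$$
Since the functions $h\circ\varphi^n$ are uniformly bounded, such relations can be added and multiplied. In particular $P(h)\circ\varphi^n\simeq P(c_n)$ for every polynomial $P$.

\section{A criterion based on periodic points}\label{sec:criterion}

By a \emph{bounded periodic point} of $C_\varphi$ we mean a function $u\in H^\infty$ such that $u\circ\varphi^N=u$ for some $N\geq1$.

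\begin{theorem}\label{thm:criterion}
Let $\varphi_1,\varphi_2$ be self-maps of $\DD$ such that $\varphi_j^n\simeq\alpha_j$ for some $\alpha_j\in\TT$, $j=1,2$. Suppose that:
\begin{itemize}
\item[(H1)] for $j=1,2$, the bounded periodic points of $C_{\varphi_j}$ are dense in $H^2$;
\item[(H2)] for $j=1,2$, there are $\chi_j\in H^\infty$ and $\theta_j\in\RR\setminus\{0\}$ with $\chi_j\circ\varphi_j^n\simeq e^{i\theta_j\sqrt n}$;
\item[(H3)] there are $c\in\CC$ and $\omega\in\RR\setminus\{\theta_1\}$ with $\chi_1\circ\varphi_2^n\simeq ce^{i\omega\sqrt n}$.
\end{itemize}
Then $C_{\varphi_1}$ and $C_{\varphi_2}$ are disjointly frequently hypercyclic on $H^2$.
\end{theorem}

We need two lemmas. The first one, a consequence of almost periodicity, supplies the sets of times.

\begin{lemma}\label{lem:times}
Let $\gamma(s)=(c_1e^{i\omega_1s},\dots,c_de^{i\omega_ds})$, $s\in\RR$, where the $c_k$ are complex and the $\omega_k$ are real. Let $V\subset\CC^d$ be a neighbourhood of a point $\gamma(s_*)$, and let $N\geq1$. Then $\{n\in N\NN:\ \gamma(\sqrt n)\in V\}$ has positive lower density.
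\end{lemma}

\begin{proof}
Let $V$ contain the ball with centre $\gamma(s_*)$ and radius $2\delta$. Since $\gamma(\RR)$ is bounded, there is a finite set $T\subset\RR$ such that every $s\in\RR$ satisfies $|\gamma(s)-\gamma(t)|<\delta$ for some $t\in T$. This distance depends only on $s-t$, so $|\gamma(s-t+s_*)-\gamma(s_*)|<\delta$. As $T$ is bounded and $\gamma$ is uniformly continuous, there are $L,\eta>0$ such that each interval $[kL,(k+1)L]$, $k\geq 0$, contains an open interval $I_k$ of length $\eta$ with $\gamma(I_k)\subset V$.

The map $s\mapsto s^2$ sends $I_k$ onto an interval of length at least $2kL\eta$, which contains at least $2kL\eta/N-1$ multiples of $N$. Summing over $k<K$, our set has at least $K(K-1)L\eta/N-K$ elements in $[0,K^2L^2]$. Its lower density is therefore at least $\eta/(LN)$.
\end{proof}

The second lemma supplies the switches.

\begin{lemma}\label{lem:switch}
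Under the assumptions of Theorem \ref{thm:criterion}, there are sets $A_p\subset\NN$, $p\geq1$, with the following two properties. First, $A_p\cap N\NN$ has positive lower density for all $p,N\geq1$. Second, given $j\in\{1,2\}$, $p\geq1$ and $\veps>0$, there is $g\in H^\infty$ such that
\begin{enumerate}[(a)]
\item $\|g\|\leq\veps$;
\item $\|g\circ\varphi_l^n\|\leq\veps$ for all $n\in A_q$, whenever $l\in\{1,2\}$, $q\leq p$ and $(l,q)\neq(j,p)$;
\item $\|g\circ\varphi_j^n-1\|\leq\veps$ for all sufficiently large $n\in A_p$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\gamma_1(s)=e^{i\theta_1s}$ and $\gamma_2(s)=ce^{i\omega s}$, so that $\chi_1\circ\varphi_l^n\simeq\gamma_l(\sqrt n)$ for $l=1,2$. Since $\omega\neq\theta_1$, there is $s_0\in\RR$ with $\gamma_1(s_0)\neq\gamma_2(s_0)$. Take disjoint closed discs $K_1,K_2$ centred at these two points. Let $s_p=s_0+\eta/p$ for $p\geq1$, where $\eta>0$ is so small that, for $l=1,2$, we have $\eta|\theta_l|<\pi$ and every $\gamma_l(s_p)$ is interior to $K_l$. For fixed $l$, the points $e^{i\theta_ls_p}$, $p\geq1$, are distinct and converge to a point which is not one of them. Hence they are the centres of pairwise disjoint closed discs $D_{l,p}$ of positive radii. Define
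$$A_p=\big\{n\in\NN:\ e^{i\theta_l\sqrt n}\in D_{l,p}\ \text{ and }\ \gamma_l(\sqrt n)\in K_l\ \text{ for }l=1,2\big\}.$$
The first property follows from Lemma \ref{lem:times} with $s_*=s_p$.

Now fix $j,p,\veps$. Let $j'=3-j$ and $0<\delta<\min(1,\veps/3)$. A finite union of disjoint closed discs has connected complement, so Runge's theorem gives a polynomial $P$, and then a polynomial $Q$, such that
\begin{align*}
|P-1|&\leq\delta\ \text{ on }D_{j,p},& |P|&\leq\delta\ \text{ on }D_{j,q}\ \text{ for }q<p,\\
|Q-1|&\leq\delta\ \text{ on }K_j,& \|P(\chi_j)\|_\infty\,|Q|&\leq\delta\ \text{ on }K_{j'}.
\end{align*}
Let $h=P(\chi_j)\,Q(\chi_1)\in H^\infty$. On the one hand,
$$h\circ\varphi_j^n\simeq P\big(e^{i\theta_j\sqrt n}\big)\,Q\big(\gamma_j(\sqrt n)\big).$$
The right-hand side is within $3\delta$ of $1$ if $n\in A_p$, and within $2\delta$ of $0$ if $n\in A_q$ with $q<p$. On the other hand,
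$$\|h\circ\varphi_{j'}^n\|\leq\|P(\chi_j)\|_\infty\,\big|Q\big(\gamma_{j'}(\sqrt n)\big)\big|+o(1),$$
which is at most $\delta+o(1)$ for $n\in\bigcup_qA_q$. Consequently $h$ satisfies the inequalities in (b) for all $n$ beyond some $n_0$, and
\begin{equation}\label{eq:h}
\limsup_{n\in A_p}\|h\circ\varphi_j^n-1\|<\veps.
\end{equation}

It remains to deal with the times $n\leq n_0$. Let $g=hv_m$, where $v_m(z)=\big((1+\overline{\alpha_j}z)/2\big)^m$. Since $|v_m|\leq1$, the function $g$ also satisfies (b) for $n>n_0$, whatever $m$ is. By dominated convergence, $\|g\|\to0$ as $m\to\infty$. As $C_{\varphi_1}$ and $C_{\varphi_2}$ are continuous, we can fix $m$ so that $\|g\circ\varphi_l^n\|\leq\veps$ for $0\leq n\leq n_0$ and $l=1,2$. This gives (a) and (b). Finally $v_m\circ\varphi_j^n\simeq v_m(\alpha_j)=1$, so (c) follows from \eqref{eq:h}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
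By (H1) there is a dense sequence $(u_{1,p},u_{2,p})_{p\geq1}$ in $H^2\times H^2$ such that $u_{j,p}$ is a bounded periodic point of $C_{\varphi_j}$. Let $N_p$ be a common period of $u_{1,p}$ and $u_{2,p}$. Number the pairs $(j,p)$ by $k=2(p-1)+j$. Starting from $f_0=0$, define functions $f_k\in H^\infty$ by
$$f_k=f_{k-1}+g_k\,(u_{j,p}-f_{k-1}),$$
where $g_k$ is given by Lemma \ref{lem:switch} for $j$, $p$ and $\veps=2^{-k}/(1+\|u_{j,p}-f_{k-1}\|_\infty)$.

By (a), $\|f_k-f_{k-1}\|\leq2^{-k}$, so $(f_k)$ converges to some $f\in H^2$. Fix a pair $(j,p)$, with number $k$. Since $f_k-u_{j,p}=(g_k-1)(u_{j,p}-f_{k-1})$, property (c) gives
$$\|(f_k-u_{j,p})\circ\varphi_j^n\|\leq2^{-k}\quad\text{for all large }n\in A_p.$$
Property (b), applied to the later functions $g_r$, gives
$$\|(f_r-f_{r-1})\circ\varphi_j^n\|\leq2^{-r}\quad\text{for all }r>k\text{ and all }n\in A_p.$$
Moreover $u_{j,p}\circ\varphi_j^n=u_{j,p}$ when $N_p$ divides $n$. Adding up, we obtain
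$$\|f\circ\varphi_j^n-u_{j,p}\|\leq2^{1-k}\leq4^{1-p}$$
for $j=1,2$ and all large $n\in A_p\cap N_p\NN$. These integers form a set of positive lower density. Every nonempty open subset of $H^2\times H^2$ contains, for some $p$, the product of the closed balls of radius $4^{1-p}$ around $u_{1,p}$ and $u_{2,p}$. Hence $f$ is the required vector.
\end{proof}

\section{Linear fractional composition operators on $H^2(\DD)$}\label{sec:lfm}

\subsection{Preliminaries}

We use the standard half-plane models (see \cite[Chapter 0]{Sh93}). Let $\varphi$ be a linear fractional self-map of $\DD$ with attractive fixed point $\alpha\in\TT$. The map $\sigma_\alpha(z)=i\frac{\alpha+z}{\alpha-z}$ sends $\DD$ onto the upper half-plane $\HH$ and $\alpha$ to $\infty$. The iterates of $\psi=\sigma_\alpha\circ\varphi\circ\sigma_\alpha^{-1}$ are
\begin{itemize}
\item $\psi^n(w)=w+n\tau$, with $\tau\neq0$ and $\im\tau\geq0$, if $\varphi$ is parabolic;
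\item $\psi^n(w)=\lambda^n(w+b)-b$, with $\lambda=1/\varphi'(\alpha)>1$ and $\im b\geq0$, if $\varphi$ is hyperbolic.
\end{itemize}
The map $\varphi$ is an automorphism precisely when $\tau$, respectively $b$, is real. For $f\in H^2$ and $F=f\circ\sigma_\alpha^{-1}$ we have
\begin{equation}\label{eq:norm}
\|f\|^2=\frac1\pi\int_\RR|F(t)|^2\frac{dt}{1+t^2}.
\end{equation}
Since $\psi^n(t)\to\infty$ for all real $t$ with at most one exception, $\varphi^n\to\alpha$ almost everywhere on $\TT$. By dominated convergence, $\varphi^n\simeq\alpha$. More generally, if $h\in H^\infty$ extends continuously to $\overline\DD$ minus a point other than $\alpha$, then
\begin{equation}\label{eq:continuous}
h\circ\varphi^n\simeq h(\alpha).
\end{equation}

\subsection{A dense set of bounded periodic points}

We first check (H1).

\begin{lemma}\label{lem:periodic}
If $\varphi$ is hyperbolic or is a parabolic automorphism, then the bounded periodic points of $C_\varphi$ are dense in $H^2$.
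\end{lemma}

\begin{proof}
Let $\zeta=\sigma_\alpha$ in the parabolic case and $\zeta=\sigma_\alpha+b$ in the hyperbolic case. Then $\zeta$ maps $\DD$ into $\HH$, and $\zeta\circ\varphi$ equals $\zeta+\tau$, respectively $\lambda\zeta$. For $N\geq1$ set
\begin{align*}
\zeta_N&=\frac{e^{ia\zeta}-1}{ia},&a&=\frac{2\pi}{N|\tau|}&&\text{(parabolic case)},\\
\zeta_N&=i\exp\left(\frac{\pi\sin\big(a\log(\zeta/i)\big)}{2\sinh(a\pi/2)}\right),&a&=\frac{2\pi}{N\log\lambda}&&\text{(hyperbolic case)},
\end{align*}
with the principal logarithm. In both cases $\zeta_N\circ\varphi^N=\zeta_N$, and $\zeta_N\to\zeta$ pointwise as $N\to\infty$. Also $\zeta_N$ maps $\DD$ into $\HH$. This follows from $|e^{ia\zeta}|<1$ in the first case, and from $|\im\sin x|\leq\sinh|\im x|$ and $|\im\log(\zeta/i)|<\pi/2$ in the second.

For each $k\geq0$, the functions $(\zeta_N+i)^{-k}$ are thus periodic points bounded by $1$. They converge pointwise, hence weakly in $H^2$, to $(\zeta+i)^{-k}$. The closure of the bounded periodic points is a closed subspace, so it is weakly closed, and it therefore contains all polynomials in $y=1/(\zeta+i)$. Now $y$ is a M\"obius map sending $\overline\DD$ onto a closed disc, and its inverse is holomorphic near that disc. By Taylor expansion, every polynomial in $z$ is a uniform limit on $\overline\DD$ of polynomials in $y$. The lemma follows.
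\end{proof}

\subsection{Two slowly oscillating functions}

We turn to (H2). On $\overline\HH$, define $\sqrt w$ and $\log w$ using $\arg w\in[0,\pi]$. Then $\sqrt w$ lies in the closed first quadrant, and $\log(w+i)\in\HH$. Hence
$$\Epar(w)=e^{i\sqrt w}+e^{-\sqrt w}\qquad\text{and}\qquad\Ehyp(w)=\exp\Big(i\sqrt{\log(w+i)}\Big)$$
are bounded and continuous on $\overline\HH$, and holomorphic on $\HH$.

\begin{lemma}\label{lem:clock}
Let $\varphi$ be a linear fractional self-map of $\DD$ with attractive fixed point $\alpha\in\TT$.
\begin{enumerate}[(a)]
\item If $\varphi$ is a parabolic automorphism, then $\Epar\circ\sigma_\alpha\circ\varphi^n\simeq e^{i\theta\sqrt n}$ with $\theta=\operatorname{sign}(\tau)\sqrt{|\tau|}$.
\item If $\varphi$ is hyperbolic, then $\Ehyp\circ\sigma_\alpha\circ\varphi^n\simeq e^{i\theta\sqrt n}$ with $\theta=\sqrt{\log\lambda}$.
\item If $\varphi$ is a hyperbolic nonautomorphism, then $\Epar\circ\sigma_\alpha\circ\varphi^n\simeq0$.
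\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:norm} and dominated convergence, it is enough to check these asymptotics pointwise along $\psi^n(t)$, for almost every $t\in\RR$.

(a) If $\tau>0$, then $\sqrt{t+n\tau}=\sqrt{n\tau}+o(1)$. The first term of $\Epar(t+n\tau)$ is $e^{i\sqrt{n\tau}}+o(1)$ and the second tends to $0$. If $\tau<0$, then $\sqrt{t+n\tau}=i\sqrt{n|\tau|}+o(1)$. The first term tends to $0$ and the second is $e^{-i\sqrt{n|\tau|}}+o(1)$.

(b) For $t\neq-b$ we have $\log(\psi^n(t)+i)=n\log\lambda+O(1)$, and the square root of this number is $\sqrt{n\log\lambda}+o(1)$.

(c) We have $\sqrt{\psi^n(t)}=\lambda^{n/2}\big(\sqrt{t+b}+o(1)\big)$. Since $\im b>0$, the real and imaginary parts of $\sqrt{t+b}$ are positive. Both terms of $\Epar(\psi^n(t))$ therefore tend to $0$.
\end{proof}

\subsection{The disjointly frequently hypercyclic pairs}

\begin{proof}[Proof of Theorem \ref{thm:main}: sufficiency]
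Assume (a) and (b), and let $\alpha_j$ be the attractive fixed point of $\varphi_j$. In case (iii), label the maps so that $\varphi_1$ is the parabolic one. Let $\chi_j=\Epar\circ\sigma_{\alpha_j}$ if $\varphi_j$ is parabolic, and $\chi_j=\Ehyp\circ\sigma_{\alpha_j}$ if it is hyperbolic. Lemmas \ref{lem:periodic} and \ref{lem:clock} give (H1) and (H2). We verify (H3).
\begin{itemize}
\item If $\alpha_1\neq\alpha_2$, apply \eqref{eq:continuous} to $\varphi_2$ and to $\chi_1$, which is continuous on $\overline\DD\setminus\{\alpha_1\}$. We may take $c=\chi_1(\alpha_2)$ and $\omega=0$.
\item In cases (i) and (ii) we have $\chi_1=\chi_2$. Moreover $\theta_1\neq\theta_2$, because $\lambda_1\neq\lambda_2$ in case (i) and $\tau_1\neq\tau_2$ in case (ii). We may take $c=1$ and $\omega=\theta_2$.
\item In case (iii), Lemma \ref{lem:clock}(c) allows us to take $c=\omega=0$.
\end{itemize}
Theorem \ref{thm:criterion} now applies.
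\end{proof}

\subsection{The remaining pairs}

The three obstructions below are due, in order, to Bourdon and Shapiro \cite{BS97}, to B\`es, Martin and Peris \cite{BMP11}, and to Bayart \cite[Section 4.10]{Ba23}.

\begin{proof}[Proof of Theorem \ref{thm:main}: necessity]
Let $f$ be a disjointly frequently hypercyclic vector for $C_{\varphi_1}$ and $C_{\varphi_2}$.

\smallskip
\emph{Condition (a).} Let $\varphi$ be either of the two maps, so that $(f\circ\varphi^n)$ is dense in $H^2$. If $\varphi$ fixed a point of $\DD$, all the functions $f\circ\varphi^n$ would agree at that point, which is impossible. Suppose that $\varphi$ is parabolic with $\im\tau>0$, and let $F=f\circ\sigma_\alpha^{-1}$. The bound $|f(z)|\leq\|f\|(1-|z|^2)^{-1/2}$ reads
$$|F(w)|\leq\frac{\|f\|\,|w+i|}{2\sqrt{\im w}}.$$
So $F=O(\sqrt n)$ on the disc with centre $i+n\tau$ and radius $n\im\tau/2$. By Cauchy's estimate,
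$$(f\circ\varphi^n)'(0)=\sigma_\alpha'(0)F'(i+n\tau)\to0,$$
which again contradicts density. This proves (a).

To prove (b), assume that the two maps have the same attractive fixed point $\alpha$, and let $F=f\circ\sigma_\alpha^{-1}$. Two configurations must be excluded.

\smallskip
\emph{Two hyperbolic maps with the same derivative at $\alpha$.} Here $\psi_j^n(w)=\lambda^n(w+b_j)-b_j$. Fix $w_0$ with $\im w_0>|b_1-b_2|$, and let $w_n=w_0+(1-\lambda^{-n})(b_1-b_2)$. The points $w_n$ stay in a compact subset of $\HH$, and $\psi_1^n(w_0)=\psi_2^n(w_n)$. Hence no subsequence of $(F\circ\psi_1^n,F\circ\psi_2^n)$ tends to $(0,1)$ locally uniformly. Since convergence in $H^2$ implies locally uniform convergence, this contradicts the choice of $f$.

\smallskip
\emph{A parabolic automorphism and a hyperbolic automorphism.} Say that $\psi_1(w)=w+\tau$ and $\psi_2(w)=\lambda(w+b)-b$, with $\tau$ and $b$ real. Let $I$ be the interval with endpoints $0$ and $\tau$. The functions $g\in H^2$ such that $\int_I|g\circ\sigma_\alpha^{-1}|^2>1$ form a nonempty open set. Therefore $\int_{I+n\tau}|F|^2>1$ for all $n$ in a set of positive lower density. The intervals $I+n\tau$ do not overlap, so there is $\kappa>0$ such that $\int_{-R}^R|F|^2\geq\kappa R$ for all large $R$.

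Now $\psi_2^n$ has slope $\lambda^n$, and the image of $[-M,M]$, where $M=1+|b|$, contains $[-\lambda^n,\lambda^n]$. By \eqref{eq:norm}, for all large $n$,
$$\|f\circ\varphi_2^n\|^2\geq\frac{\lambda^{-n}}{\pi(1+M^2)}\int_{-\lambda^n}^{\lambda^n}|F|^2\geq\frac{\kappa}{\pi(1+M^2)}.$$
The orbit of $f$ under $C_{\varphi_2}$ thus visits a small neighbourhood of $0$ only finitely often. This last contradiction completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ba23} F. Bayart, \emph{Disjoint frequent hypercyclicity of composition operators}, Adv. Math. \textbf{418} (2023), 108945; arXiv:2211.13048.

\bibitem{BG06} F. Bayart and S. Grivaux, \emph{Frequently hypercyclic operators}, Trans. Amer. Math. Soc. \textbf{358} (2006), 5083--5117.

\bibitem{BGMM} F. Bayart, S. Grivaux, \'E. Matheron and Q. Menet, \emph{Hereditarily frequently hypercyclic operators and disjoint frequent hypercyclicity}, arXiv:2409.07103.

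\bibitem{Be07} L. Bernal-Gonz\'alez, \emph{Disjoint hypercyclic operators}, Studia Math. \textbf{182} (2007), no. 2.

\bibitem{BMP11} J. B\`es, \"O. Martin and A. Peris, \emph{Disjoint hypercyclic linear fractional composition operators}, J. Math. Anal. Appl. \textbf{381} (2011), 843--856.

\bibitem{BP07} J. B\`es and A. Peris, \emph{Disjointness in hypercyclicity}, J. Math. Anal. Appl. \textbf{336} (2007), 297--315.

\bibitem{BS97} P. S. Bourdon and J. H. Shapiro, \emph{Cyclic phenomena for composition operators}, Mem. Amer. Math. Soc. \textbf{125} (1997), no. 596.

\bibitem{GMM21} S. Grivaux, \'E. Matheron and Q. Menet, \emph{Linear dynamical systems on Hilbert spaces: typical properties and explicit examples}, Mem. Amer. Math. Soc. \textbf{269} (2021); arXiv:1703.01854.

\bibitem{Ho03} T. Hosokawa, \emph{Chaotic behavior of composition operators on the Hardy space}, Acta Sci. Math. (Szeged) \textbf{69} (2003), no. 3--4.

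\bibitem{MMP22} \"O. Martin, Q. Menet and Y. Puig, \emph{Disjoint frequently hypercyclic pseudo-shifts}, J. Funct. Anal. \textbf{283} (2022); arXiv:2106.01409.

\bibitem{MPS26} \"O. Martin, D. Papathanasiou and S. \c{S}ahin, \emph{Disjointly universal inner functions}, arXiv:2606.19225.

\bibitem{MP21} \"O. Martin and Y. Puig, \emph{Existence of disjoint frequently hypercyclic operators which fail to be disjoint weakly mixing}, arXiv:2102.11961.

\bibitem{Sa75} D. Sarason, \emph{Functions of vanishing mean oscillation}, Trans. Amer. Math. Soc. \textbf{207} (1975), 391--405.

\bibitem{Sh93} J. H. Shapiro, \emph{Composition operators and classical function theory}, Springer, New York, 1993.

\bibitem{Ta04} M. Taniguchi, \emph{Chaotic composition operators on the classical holomorphic spaces}, Complex Var. Theory Appl. \textbf{49} (2004), 529--538.

\bibitem{Wa26} D. Walmsley, \emph{Frequently universal inner functions on the ball}, arXiv:2612.29815.

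\end{thebibliography}
\end{document}
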